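\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{thmMain}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\inv}{^{-1}}
\newcommand{\oX}{\overline{X}}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{The Poisson boundary of Kac-Moody groups and of lattices in buildings, without moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a lattice in a thick, locally finite building whose Weyl group has no finite factor, or a Kac-Moody group over a finite field acting on the product of its two buildings. We show that every generating random walk on $\Gamma$ converges in the combinatorial compactification, and that this compactification is the Poisson boundary as soon as the walk has finite entropy. The Coxeter type is otherwise arbitrary, and no moment of the step distribution is assumed to be finite.
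\end{abstract}

\section{Introduction}

Let $(W,S)$ be a Coxeter system of finite rank with no finite irreducible factor, and let $X$ be a thick, locally finite building of type $(W,S)$, viewed as its set of chambers. Recording the projections of a chamber on all panels embeds $X$ in the product of its panels. The closure $\oX$ of the image is the combinatorial compactification of \cite{CL}.

Let $\Gamma$ be a countable group acting on $X$ by type-preserving automorphisms, and let $G$ be the closure of its image in $\Aut(X)$. We call $\Gamma$ \textbf{cofinite} on $X$ if $G$ is unimodular and $\sum_{c\in G\backslash X} 1/m(G_c)<\infty$, where $m$ is a Haar measure of $G$. A \textbf{lattice} is a cofinite group with finite chamber stabilizers. Let $\mu$ be a probability measure on $\Gamma$ whose support generates $\Gamma$ as a semigroup, let $(w_n)$ be the associated right random walk, and let $H(\mu)=-\sum_g\mu(g)\log\mu(g)$ be the entropy. We prove:

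\begin{thmMain}
Suppose that $X=X_1\times\dots\times X_r$ with $r\geq 1$, and that $\Gamma$ is cofinite on each $X_i$.
\begin{itemize}
\item[(i)] Almost surely, $w_n o$ converges in $\oX$ to a point that does not depend on the chamber $o$. The law $\nu$ of the limit is the only $\mu$-stationary probability measure on $\oX$.
\item[(ii)] If the chamber stabilizers of $X$ in $\Gamma$ are finite and $H(\mu)<\infty$, then $(\oX,\nu)$ is the Poisson boundary of $(\Gamma,\mu)$.
\end{itemize}
\end{thmMain}

The factors $X_i$ need not be irreducible. Hence the case $r=1$ covers all lattices, uniform or not, including irreducible lattices in products of trees. The entropy assumption cannot be dropped, even for free groups \cite{CFr}.

The case $r=2$ applies to a minimal Kac-Moody group over a finite field, whether or not it is a lattice. Such a group has two buildings $X_\pm$, and its chamber stabilizers in $X_+\times X_-$ are finite \cite[Ch.~8]{AB}. Its closure in each $\Aut(X_\pm)$ is chamber-transitive, and is unimodular because it is generated by panel stabilizers, which are compact. This gives the following.

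\begin{thmMain}
Let $\Gamma$ be a minimal Kac-Moody group over a finite field, whose Cartan matrix has no component of finite type. For every generating measure $\mu$ of finite entropy, the Poisson boundary of $(\Gamma,\mu)$ is $\oX_+\times\oX_-$, endowed with its unique $\mu$-stationary measure.
\end{thmMain}

Geometric descriptions of Poisson boundaries have classically required a moment condition. The strip criterion of Kaimanovich \cite{Ka} is applied with a finite logarithmic moment; this is how Fern\'os \cite{Fe} treats CAT(0) cube complexes. The theorem of Karlsson and Margulis \cite{KM}, which applies to Kac-Moody groups, needs a finite first moment. Chawla, Forghani, Frisch and Tiozzo removed all moment conditions for acylindrically hyperbolic groups \cite{CFFT1} and for Zariski dense discrete subgroups of semisimple Lie groups \cite{CFFT2}. Combined with \cite{CF}, the first of these results gives a geometric model of the Poisson boundary when $X$ is irreducible and not affine. For lattices in affine buildings, exotic ones included, stationary measures and Poisson boundaries are studied by Ciobotaru and Le Bars \cite{CLB}; we claim no priority in that case. None of the results that dispense with moments applies to a simple Kac-Moody group \cite{CR}, which is neither linear nor acylindrically hyperbolic. To our knowledge, the second theorem is new, and so is part (ii) of the first for non-linear irreducible lattices in products. We do not treat arbitrary discrete subgroups of $\Aut(X)$, although Proposition~\ref{prop:criterion} below applies to them.

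The proof has two parts. The first replaces contraction properties of hyperbolic elements by a property of reduced words, which rests on the finiteness theorem of Brink and Howlett \cite{BH} and holds in all types. The second is an entropy estimate. Its idea, which is to record the rare long steps exactly and only the total effect of the other steps, is the pin-down method of \cite{CFFT1,CFFT2}. The coordinates along a flat used there are replaced by a count of walls of finitely many colours.

\section{Random walks and intervals in buildings}

\subsection{Definitions}

Our reference for buildings is \cite{AB}. We write $\delta$ for the Weyl distance and $d=\ell\circ\delta$ for the gallery distance. A sequence of chambers $(x_0,\dots,x_n)$ is \textbf{aligned} if $d(x_0,x_n)=\sum_j d(x_{j-1},x_j)$. The \textbf{interval} $I(x,y)$ is the set of chambers $c$ such that $(x,c,y)$ is aligned; it lies in every apartment containing $x$ and $y$. A set of chambers is \textbf{straight} if each of its finite subsets lies in an interval.

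Let $x=x_0,\dots,x_n=x'$ be a minimal gallery, and let $\tau_j$ be the panel containing $x_{j-1}$ and $x_j$. For a chamber $y$, the triple $(x,x',y)$ is aligned if and only if $\proj_{\tau_j}(y)=x_j$ for all $j$. The latter condition makes sense for $y\in\oX$ and defines a clopen set $O(x,x')\subset\oX$, called a \textbf{shadow}. Since $X$ is dense in $\oX$, an inclusion between clopen sets may be checked on chambers. We use this without further mention.

Endow $\Gamma^\Z$ with the measure $\Pb=\mu^{\otimes\Z}$, the coordinates $g_i$ and the shift $T$, where $g_i\circ T=g_{i+1}$. For $n\geq0$ put $w_n=g_1\cdots g_n$ and $w_{-n}=g_0\inv\cdots g_{-n+1}\inv$. The walk $(w_{-n})$ has step distribution $\check\mu(g)=\mu(g\inv)$. A \textbf{$\mu$-boundary}, that is, an equivariant quotient of the Poisson boundary, is given by a random point $\xi$ of a standard Borel $\Gamma$-space which depends only on $(g_i)_{i\geq1}$ and satisfies $\xi\circ T=g_1\inv\xi$. A $\check\mu$-boundary is likewise given by a random point $\eta$ which depends only on $(g_i)_{i\leq0}$ and satisfies $\eta\circ T=g_1\inv\eta$. Thus $\eta$ and $\xi$ are independent, and
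\begin{equation}\label{eq:shift}
(\eta,\xi)\circ T^n=w_n\inv(\eta,\xi).
\end{equation}

The main theorem follows from the next two statements.

\begin{prop}\label{prop:conv}
Suppose that $\Gamma$ is cofinite on $X$.
\begin{itemize}
\item[(i)] There is a random point $\xi\in\oX$ such that $w_no\to\xi$ almost surely for every chamber $o$. For every $\mu$-stationary measure $\nu$ on $\oX$, the measures $w_n\nu$ converge almost surely to the point mass at $\xi$.
\item[(ii)] Let $\eta=\lim w_{-n}o$. There is an equivariant Borel map $Y$ from $\oX\times\oX$ to the straight subsets of $X$ such that $Y(\eta,\xi)$ is almost surely non-empty.
\end{itemize}
\end{prop}

In the second statement $\Gamma$ need not be cofinite, and $X$ may be any building of finite rank.

\begin{prop}\label{prop:criterion}
Suppose that $H(\mu)<\infty$ and that $o$ is a chamber with finite stabilizer $\Gamma_o$. Let $\xi$ and $\eta$ be the random points of a $\mu$-boundary and of a $\check\mu$-boundary. Suppose that $Y(\eta,\xi)$ is a straight subset of $X$, depending measurably and equivariantly on $(\eta,\xi)$, which contains $o$ with positive probability. Then the $\mu$-boundary given by $\xi$ is the Poisson boundary.
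\end{prop}

To deduce the theorem, note that $\oX=\oX_1\times\dots\times\oX_r$ and apply Proposition~\ref{prop:conv} to each factor. We get a limit $\xi=(\xi_1,\dots,\xi_r)$ with $\xi\circ T=g_1\inv\xi$, so its law is stationary. If $\nu$ is any stationary measure on $\oX$, each marginal of $w_n\nu$ converges to a point mass at $\xi_i$. Hence $w_n\nu$ converges to the point mass at $\xi$, and taking expectations shows that $\nu$ is the law of $\xi$. This proves (i). A product of intervals is an interval, so the set $\prod_iY_i(\eta_i,\xi_i)$ is straight. It is almost surely non-empty and $X$ is countable, so it contains some chamber $o$ with positive probability. Now (ii) follows from Proposition~\ref{prop:criterion}.

The two propositions are proved in Sections~\ref{sect:conv} and~\ref{sect:criterion}, after some preparation on Coxeter groups.

\subsection{On reduced words and their galleries}

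We call a product $u_1\cdot\ldots\cdot u_k$ in $W$ \textbf{reduced} if its length is $\sum_i\ell(u_i)$. An element $v\neq1$ is a \textbf{bridge} if $v\cdot v$ is reduced, and $u\cdot v\cdot w$ is reduced whenever $u\cdot v$ and $v\cdot w$ are. The inverse of a bridge is a bridge. Walls are taken in the Davis complex $\Sigma$ of $W$.

\begin{lem}\label{lem:bridge}
The group $W$ contains a bridge.
\end{lem}

\begin{proof}
We first find an element $g$ of infinite order such that no non-trivial power of $g$ commutes with a reflection. It is enough to do so in each irreducible factor and take the product. In an affine factor, take a translation which is parallel to no wall. A non-affine factor contains a rank one isometry of its Davis complex \cite{CF} and is not virtually cyclic, so it is acylindrically hyperbolic \cite[\S8]{Os}. Being infinite and irreducible, it has no non-trivial finite normal subgroup. By \cite[\S6.2]{DGO}, such a group contains a loxodromic element $g$ whose maximal elementary overgroup is $\langle g\rangle$. That overgroup contains the centralizer of every non-trivial power of $g$, and it is torsion-free, so $g$ is as required.

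No non-trivial power of $g$ stabilizes a wall. Since only finitely many walls pass through a point, an axis of $g$ in $\Sigma$ lies in no wall. Walls are convex and have product neighbourhoods, so the axis meets each wall at most once. After conjugating $g$, we may assume that it passes through the interior of the chamber $1$. Counting the walls that it crosses gives $\ell(g^n)=n\ell(g)$ for all $n\geq 0$.

Say that a wall $H$ is \emph{close} to a chamber if no other wall separates that chamber from $H$. By \cite{BH}, the number $E$ of walls close to the chamber $1$ is finite. We show that $v=g^E$ is a bridge.

Otherwise, choose $u,w$ with $\ell(u)+\ell(w)$ minimal such that $u\cdot v$ and $v\cdot w$ are reduced and $u\cdot v\cdot w$ is not. Concatenate minimal galleries joining the chambers $u\inv,1,g,\dots,g^E,vw$. By minimality, the result crosses the same wall $H$ at its first and last steps, and removing these two steps leaves a minimal gallery. The two ends of that minimal gallery are adjacent to $H$. So $H$ is close to each of its chambers, since a wall separating one of them from $H$ would be crossed twice. In particular the $E+1$ walls $g^{-j}H$, for $0\leq j\leq E$, are close to $1$. Two of them coincide, so a non-trivial power of $g$ stabilizes $H$. This is a contradiction.
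\end{proof}

Fix a bridge $v$ and a reduced word $s_1\cdots s_l$ for it.

\begin{lem}\label{lem:words}
We have the following.
\begin{itemize}
\item[(i)] Let $c,c',x,y$ be chambers with $\delta(c,c')=v$, $x\in O(c',c)$ and $y\in O(c,c')$. Then $(x,c,c',y)$ is aligned.
\item[(ii)] Let $u_0\in W$, and for $1\leq j\leq l$ let $u_j$ be the longer of $u_{j-1}$ and $u_{j-1}s_j$. Then $u_l\cdot v$ is reduced.
\end{itemize}
\end{lem}

\begin{proof}
(i). The product $\delta(x,c)\cdot v\cdot\delta(c',y)$ is reduced, and a gallery of reduced type is minimal.

\smallskip
(ii). We show by induction that $u_j$ is a reduced product $a_j\cdot s_1\cdots s_j$. This is clear if $u_j=u_{j-1}s_j$. Otherwise, by the exchange condition, $u_{j-1}s_j$ is obtained by deleting one letter from a reduced word for $a_{j-1}$ followed by $s_1\cdots s_{j-1}$. Since $s_1\cdots s_j$ is reduced, that letter belongs to $a_{j-1}$, and deleting it gives $a_j$. Finally, $a_l\cdot v$ and $v\cdot v$ are reduced, hence so is $a_l\cdot v\cdot v$.
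\end{proof}

Galleries are non-stammering. A gallery of type $(s_1\cdots s_l)^n$ consists of $n$ \textbf{blocks} of $l$ steps each. A step inside a panel $\tau$ \textbf{approaches} a point $y\in\oX$ if it ends at $\proj_\tau(y)$.

\begin{lem}\label{lem:galleries}
We have the following.
\begin{itemize}
\item[(i)] Let $y\in\oX$ and let $(c_0,\dots,c_{nl})$ be a gallery of type $(s_1\cdots s_l)^n$. If one of the first $n-1$ blocks has no step approaching $y$, then $y\in O(c_{nl},c_{(n-1)l})$.
\item[(ii)] For any chambers $z$ and $o$, there are chambers $c,c'$ with $d(o,c)\leq l$ and $\delta(c,c')=v$ such that $O(c,c')\subset O(z,o)$.
\end{itemize}
\end{lem}

\begin{proof}
(i). We may assume that $y$ is a chamber. A step of type $s$ which does not approach $y$ changes the Weyl distance from $y$ from $u$ to the longer of $u$ and $us$. By Lemma~\ref{lem:words}(ii), if a block has no step approaching $y$ and ends at $c$, then $\delta(y,c)\cdot v$ is reduced. Every step of the next block therefore increases the distance to $y$, and in particular does not approach $y$. By induction, every step of the last block increases the distance to $y$.

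\smallskip
(ii). Start at $o$. For $j=1,\dots,l$, move to an $s_j$-adjacent chamber if this increases the distance to $z$, and stay in place otherwise. We reach a chamber $c$ such that $(z,o,c)$ is aligned and, by Lemma~\ref{lem:words}(ii), $\delta(z,c)\cdot v$ is reduced. Choose $c'$ with $\delta(c,c')=v$. Then $z\in O(c',c)$. By Lemma~\ref{lem:words}(i), the sequence $(z,o,c,c',y)$ is aligned for every chamber $y\in O(c,c')$.
\end{proof}

The last lemma holds in every building of finite rank. It uses the colouring of walls from \cite{DJ}.

\begin{lem}\label{lem:count}
There are integers $k,K$, depending only on $(W,S)$, with the following property. Let $Y$ be a straight set, let $o\in Y$, let $n,C\in\mathbb{N}$ and let $u_1,\dots,u_N\in W$. Consider the sequences $o=y_0,y_1,\dots,y_p$ in $Y$, with $p\leq n$, in which the elements $\delta(y_{j-1},y_j)$ of length greater than $C$ are exactly $u_1,\dots,u_N$. These sequences have at most $K^N(2Cn+1)^k$ distinct endpoints.
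\end{lem}

\begin{proof}
Let $W_0$ be a torsion-free normal subgroup of finite index in $W$, and call the $W_0$-orbits of walls \emph{colours}. Their number $k$ is finite, and $W$ permutes them. Distinct walls of the same colour are disjoint. Indeed, if $r$ is the reflection in $H$ and $\gamma H$ meets $H$ for some $\gamma\in W_0$, then $r\gamma r\gamma\inv$ is an element of finite order of $W_0$, so $\gamma H=H$.

It suffices to prove the bound for finite $Y$. Then $Y$ lies in an interval $I(a,b)$ of an apartment, which we identify with $W$. The walls of colour $i$ separating $a$ from $b$ are linearly ordered. Those separating $a$ from a chamber $y\in I(a,b)$ form an initial segment, whose cardinality we call $\varphi_i(y)$. A chamber is determined by the walls separating it from $a$, so the map $\varphi=(\varphi_i)\colon I(a,b)\to\Z^k$ is injective.

For $y,y'\in I(a,b)$, the number of walls of colour $i$ separating $y$ from $y'$ is $|\varphi_i(y')-\varphi_i(y)|$. Up to a permutation of the colours, these are also the numbers of walls separating $1$ from $\delta(y,y')$. So $\delta(y,y')$ determines the vector $\varphi(y')-\varphi(y)$ up to $K=2^kk!$ possibilities, and the entries of this vector have absolute value at most $d(y,y')$.

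In the sum $\varphi(y_p)-\varphi(o)=\sum_j\big(\varphi(y_j)-\varphi(y_{j-1})\big)$, the $N$ long steps contribute one of at most $K^N$ vectors, and the remaining steps contribute a vector in $[-Cn,Cn]^k$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:conv}}\label{sect:conv}

\begin{claim}\label{cl:attract}
Let $c,c'$ be chambers with $\delta(c,c')=v$, let $\nu$ be any probability measure on $\oX$ and let $\varepsilon>0$. Then $\gamma\nu(O(c,c'))>1-\varepsilon$ for some $\gamma\in\Gamma$.
\end{claim}

Let $D\subset X$ be a set of representatives of the $G$-orbits which contains $c$, and put $V=\sum_{x\in D}1/m(G_x)$. For a gallery $\mathbf c$, let $\varpi(\mathbf c)$ be the product of the numbers $1/(|\tau|-1)$ over its steps, where $\tau$ is the panel of the step. This weight is invariant under $G$ and under reversal.

Fix $n\geq2$. Consider the pairs $(\mathbf c,g)$, where $\mathbf c=(c_0,\dots,c_{nl})$ is a gallery of type $(s_1\cdots s_l)^n$ and $g\in G$, such that $c_0\in D$ and $g\inv c_{nl}\in D$. Give them the measure
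\[
\frac{\varpi(\mathbf c)}{V\,m(G_{c_0})\,m(G_{c_{nl}})}\,dm(g).
\]
Since $G$ is unimodular, the set of $g$ allowed for a given $\mathbf c$ has measure $m(G_{c_{nl}})$. So this is a probability measure, and $\mathbf c$ is distributed as follows: $c_0$ is chosen in $D$ with probability $1/(Vm(G_{c_0}))$, and each step goes to a uniformly chosen other chamber of the prescribed panel. In particular, the event $\mathcal E=\{c_0=c,\ c_l=c'\}$ has a positive probability $\rho$ which does not depend on $n$.

Let $\mathbf c^*$ be the gallery $g\inv\mathbf c$ read backwards. Again by unimodularity, the map $(\mathbf c,g)\mapsto(\mathbf c^*,g\inv)$ carries our measure to the analogous measure for the type $(s_l\cdots s_1)^n$. Hence $\mathbf c^*$ has the same description, for this reversed type.

Let $y\in\oX$. As $X$ is thick, each step of $\mathbf c^*$ approaches $y$ with conditional probability at most $1/2$ given the earlier steps. So, with probability at least $1-(1-2^{-l})^{n-1}$, one of its first $n-1$ blocks has no step approaching $y$. In that case Lemma~\ref{lem:galleries}(i), applied to the bridge $v\inv$, gives $y\in O(g\inv c_0,g\inv c_l)$. It follows that, conditionally on $\mathcal E$, the probability that $gy\notin O(c,c')$ is at most $(1-2^{-l})^{n-1}/\rho$. For large $n$ this is less than $\varepsilon$, uniformly in $y$.

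Integrating over $y$, we find $g\in G$ with $g\nu(O(c,c'))>1-\varepsilon$. It remains to choose $\gamma\in\Gamma$ such that $\gamma\inv$ and $g\inv$ agree on $c$ and $c'$, which is possible by density.\qed

\begin{claim}\label{cl:conv}
Assertion {\upshape(i)} of Proposition~\ref{prop:conv} holds.
\end{claim}

Let $\nu$ be a $\mu$-stationary measure on $\oX$; one exists by compactness. We use the following classical consequence of martingale convergence, due to Furstenberg and Guivarc'h--Raugi (see \cite[Ch.~2]{BQ}): for almost every $\omega\in\Gamma^\Z$ there is a probability measure $\nu_\omega$ such that $w_n\gamma\nu\to\nu_\omega$ for every $\gamma\in\Gamma$. Fix such an $\omega$, a chamber $o$ and a panel $\tau$.

Let $p\in\tau$ be such that $\proj_\tau(w_no)=p$ for infinitely many $n$, and choose $p'\in\tau\setminus\{p\}$. For each such $n$, apply Lemma~\ref{lem:galleries}(ii) to $z=w_n\inv p'$ and $o$. By local finiteness, the same pair $(c,c')$ is obtained for infinitely many $n$. For these $n$, we have
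\[
w_nO(c,c')\subset O(p',w_no)\subset O(p',p)=\{y\in\oX \mid \proj_\tau(y)=p\},
\]
where the second inclusion holds because $(p',p,w_no)$ is aligned. The set $O(p',p)$ is clopen, so passing to the limit gives
\[
\nu_\omega(O(p',p))\geq\gamma\nu(O(c,c'))\qquad\text{for all }\gamma\in\Gamma .
\]
By Claim~\ref{cl:attract}, the measure $\nu_\omega$ is concentrated on the points whose projection to $\tau$ is $p$.

This determines $p$. Since $\tau$ is finite, the sequence $\proj_\tau(w_no)$ is eventually equal to $p$. As $\tau$ was arbitrary, $w_no$ converges in $\oX$ and $\nu_\omega$ is the point mass at its limit. The limit does not depend on $\nu$, and $\nu_\omega$ does not depend on $o$.\qed

\begin{claim}
Assertion {\upshape(ii)} of Proposition~\ref{prop:conv} holds.
\end{claim}

The point $\eta$ exists by Claim~\ref{cl:conv} applied to $\check\mu$. For $x,y\in\oX$, let $Y(x,y)$ be the set of chambers $c$ for which there is a chamber $c'$ with
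\[
\delta(c,c')=v,\qquad x\in O(c',c),\qquad y\in O(c,c').
\]
The map $Y$ is Borel and equivariant. For finitely many $c\in Y(x,y)$ these conditions are open in $(x,y)$, so they also hold for some pair of chambers $(x_0,y_0)$. By Lemma~\ref{lem:words}(i), all these $c$ lie in $I(x_0,y_0)$. Thus $Y(x,y)$ is straight.

Let $\nu$ be the law of $\xi$, and fix $c,c'$ with $\delta(c,c')=v$. Stationarity gives $\nu\geq\mu^{*n}(\gamma)\,\gamma\nu$ for all $n$ and $\gamma$. Hence $\nu(O(c,c'))>0$ by Claim~\ref{cl:attract}. The same argument for $\check\mu$ and $v\inv$ shows that $\eta\in O(c',c)$ with positive probability. By independence, $Y(\eta,\xi)$ is non-empty with positive probability. This event is $T$-invariant by~\eqref{eq:shift}, and $T$ is ergodic, so it has probability one.\qed

\subsection{Proof of Proposition~\ref{prop:criterion}}\label{sect:criterion}

Let $P_n^\xi$ be the conditional law of $w_n$ given $\xi$. We use Kaimanovich's entropy criterion \cite[Theorems~4.5 and~4.6]{Ka}: if $H(\mu)<\infty$, then $-\frac1n\log P_n^\xi(w_n)$ converges almost surely to a constant $h\geq0$, and the boundary given by $\xi$ is the Poisson boundary if and only if $h=0$.

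Replacing $Y$ by $Y\cap\Gamma o$, we may assume that $Y$ takes its values in a fixed countable set. Let $A$ be the event $\{o\in Y(\eta,\xi)\}$ and put $\alpha=\Pb(A)>0$. By~\eqref{eq:shift}, we have $T^t\omega\in A$ if and only if $w_to\in Y(\eta,\xi)$.

For a non-empty word $U=(h_1,\dots,h_t)$ in the support of $\mu$, set
\[
\delta_U=\delta(o,h_1\cdots h_t\,o),\qquad \kappa(U)=t\log2-\sum_{i=1}^t\log\mu(h_i).
\]
Then $\kappa(U)\geq\log2$ and $\sum_Ue^{-\kappa(U)}=\sum_{t\geq1}2^{-t}=1$. For $\omega\in A$, let $\theta\geq1$ be the first return time to $A$ and put $U(\omega)=(g_1,\dots,g_\theta)$. Kac's formula, applied to the non-negative function $\log2-\log\mu(g_1)$, gives
\[
\int_A\kappa(U(\omega))\,d\Pb=\log2+H(\mu)<\infty .
\]
This is the only quantitative information on $\mu$ that we need.

Fix $\varepsilon>0$. For an integer $C$, let $f$ be the function equal to $\kappa(U(\omega))$ if $\omega\in A$ and $\ell(\delta_{U(\omega)})>C$, and to $0$ otherwise. Choose $C$ so large that $\int f\,d\Pb<\varepsilon\alpha^2/2$.

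Define $R_n=R_n(\eta,\xi)$ to be the set of $\gamma\in\Gamma$ for which there exist
\begin{itemize}
\item[(1)] words $U_1,\dots,U_N$, with $N\geq0$, such that $\sum_j\kappa(U_j)\leq\varepsilon n$;
\item[(2)] a sequence $o=y_0,\dots,y_p=\gamma o$ in $Y(\eta,\xi)$, with $p\leq n$, in which the elements $\delta(y_{j-1},y_j)$ of length greater than $C$ are exactly $\delta_{U_1},\dots,\delta_{U_N}$.
\end{itemize}

\begin{claim}\label{cl:small}
We have $\log|R_n|\leq(1+\log_2K)\,\varepsilon n+O(\log n)$, uniformly in $(\eta,\xi)$, where $K$ is as in Lemma~\ref{lem:count}.
\end{claim}

Condition (1) forces $N\leq\varepsilon n/\log2$. For each $N$, the numbers $\exp(-\sum_j\kappa(U_j))$ add up to $1$ over all lists of $N$ words, so at most $e^{\varepsilon n}$ of these lists satisfy (1). By Lemma~\ref{lem:count}, each list allows at most $K^N(2Cn+1)^k$ chambers $\gamma o$. Each such chamber comes from $|\Gamma_o|$ elements $\gamma$. Therefore
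\[
|R_n|\leq|\Gamma_o|\,\Big(1+\frac{\varepsilon n}{\log2}\Big)\,e^{\varepsilon n}\,K^{\varepsilon n/\log2}\,(2Cn+1)^k,
\]
as claimed.\qed

\begin{claim}\label{cl:likely}
We have $\liminf_n\Pb(w_n\in R_n)\geq\alpha^2/2$.
\end{claim}

Since $T$ is mixing, $\Pb(A\cap T^{-n}A)\to\alpha^2$. By Markov's inequality, the sum $\sum_{t=0}^{n-1}f\circ T^t$ exceeds $\varepsilon n$ with probability at most $\alpha^2/2$. Let $\omega\in A\cap T^{-n}A$ be such that this sum is at most $\varepsilon n$.

Let $0=t_0<\dots<t_p=n$ be the times $t\in[0,n]$ with $T^t\omega\in A$. The chambers $y_j=w_{t_j}o$ lie in $Y(\eta,\xi)$, and $\delta(y_{j-1},y_j)=\delta_U$ for the word $U=U(T^{t_{j-1}}\omega)$. The sum of $\kappa(U)$ over those words with $\ell(\delta_U)>C$ equals $\sum_{t=0}^{n-1}f(T^t\omega)$. Thus (1) and (2) hold for $\gamma=w_n$.\qed

\medskip
We can now conclude. Since $\eta$ is independent of $(\xi,w_n)$, the measure $P_n^\xi$ is also the conditional law of $w_n$ given $(\eta,\xi)$. Hence
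\[
\Pb\Big(w_n\in R_n\ \text{ and }\ P_n^\xi(w_n)\leq e^{-n(h-\varepsilon)}\Big)\leq e^{-n(h-\varepsilon)}\sup_{\eta,\xi}|R_n(\eta,\xi)| .
\]
The second condition on the left holds with probability tending to $1$. By Claim~\ref{cl:likely}, the left-hand side is therefore bounded away from $0$ for large $n$. Claim~\ref{cl:small} now gives $h\leq(2+\log_2K)\,\varepsilon$. As $K$ does not depend on $\varepsilon$, we obtain $h=0$.\qed

\begin{remark}
If a factor $X_i$ is affine, its chambers at infinity form a closed invariant subset of $\oX_i$ \cite{CL}. By uniqueness, this subset carries the stationary measure. So for affine factors the theorem gives the usual flag boundary.
\end{remark}

\end{document}
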